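\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ti}{\widetilde}
\newcommand{\ha}{\widehat}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}

\title[Non-existence for the TDOEP equations on the torus]
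{Non-existence of solutions for the time-dependent optimized effective potential equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the time-dependent optimized effective potential equations, which define exact exchange in time-dependent density functional theory, are ill-posed on $\T^d$ for $d\ge2$ and every nonzero Coulomb coupling.
If a closed shell of electrons starts from its ground state in a generic weak periodic potential, then a generic driving potential admits no Sobolev solution on any time interval, even when it is much smoother than the solution sought.
Analytic data, in contrast, have a unique local solution.
The proof rests on a normal form reduction and on a resonance between two high frequency modes whose energies have opposite signs.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the time-dependent optimized effective potential equations (TDOEP) with exact exchange on $\T^d:=(\R/2\pi\Z)^d$:
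\begin{align}
& i\p_t\vp=h\vp,\qquad h:=-\Delta+v+\la w*\rho+V, \label{oep1}\\
& i\p_t\psi=h\psi-(V+\la X_\vp)\vp, \label{oep2}\\
& \re(\bar\vp\cdot\psi)=0, \label{oep3}\\
& (\vp,\psi)(0)=\Phi_0. \label{initial}
\end{align}
The unknowns are $\Phi=(\vp,\psi):[0,T]\times\T^d\to\C^N\times\C^N$ and the real function $V(t,x)$. The real function $v(t,x)$ and the constant $\la\in\R$ are given. Operators act componentwise, and
\[
\rho:=|\vp|^2,\quad X_\vp f:=\sum_{l=1}^N\vp_l\,w*(\bar\vp_lf),\quad
\ha w(k):=|k|^{-2}\ \ (k\ne0),\quad \ha w(0):=0 .
\]
Thus $w$ is the periodic Coulomb potential when $d=3$.

The TDOEP was introduced by Ullrich, Gossmann and Gross \cite{UGG}; see van Leeuwen \cite{vL} and G\"orling \cite{Go} for other derivations.
The components of $\vp$ are the Kohn--Sham orbitals of $N$ electrons in the external potential $v$, and $-\la X_\vp$ is the exchange operator of Hartree--Fock theory.
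The orbital shift $\psi$ is the first order change of $\vp$ when the local potential $V$ is replaced by $-\la X_\vp$. Equation \eqref{oep3} selects $V$ by requiring that this replacement leave the density unchanged to first order.
Eliminating $\psi$ by the Duhamel formula turns \eqref{oep3} into the integral equation of \cite{UGG}.
The formulation with orbital shifts is due to Mundt and K\"ummel \cite{MK}, up to the normalization of $\psi$.

We fix the classes of solutions and data. Adding $c'(t)$ to $V$ only replaces $\Phi$ by $e^{-ic}(\vp,\psi+ic\vp)$, so we always take $V$ with mean zero.
By an \emph{$H^s$ solution} we mean a distributional solution with
\[
\Phi\in L^\infty(0,T;H^s)\cap C([0,T];L^2),\qquad V\in L^1(0,T;H^1).
\]
We call $(\vp,\psi)$ \emph{admissible} if
\[
\rho>0,\qquad \re(\bar\vp\cdot\psi)=0,\qquad \dv\im(\bar\vp\cdot\nabla\psi+\bar\psi\cdot\nabla\vp)=0 .
\]
The last condition is the time derivative of \eqref{oep3}.
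The usual initial datum is a ground state. Let
\[
F:=\{k\in\Z^d:|k|\le k_F\},\qquad k_F\ge1,\qquad N:=\#F
\]
be a closed shell. For a small smooth real function $U$, let $\vp_j$ be orthonormal eigenfunctions of $H:=-\Delta+U$ for its $N$ lowest eigenvalues $E_j$, and let $\gamma$ be the projection onto their span. Put
\begin{equation}\label{static}
\psi_j:=(H-E_j)^{-1}(1-\gamma)(V+\la X_\vp)\vp_j,\qquad v_0:=U-\la w*\rho-V ,
\end{equation}
where $V$ is determined by \eqref{oep3}, which is now the static optimized effective potential equation.
We call $\Phi_0=(\vp,\psi)$ the \emph{ground state with Kohn--Sham potential $U$}, and $v_0$ its external potential.
It generates a solution with $v=v_0$ whose density does not depend on $t$ (see Proposition~\ref{prop_gs}). The task of the theory is to describe what happens when a driving potential $u(t,x)$ is added to $v_0$.

Solving the TDOEP in real time is a long-standing problem.
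Mundt and K\"ummel \cite{MK} met numerical instabilities when they propagated the orbital shifts.
Wijewardane and Ullrich \cite{WU} solved the integral equation numerically for a quantum well.
Liao, Ho, Rabitz and Chu \cite{LHRC} derived an equation for $V$ which is local in time, argued that it has a unique real-time solution, and implemented it in one dimension.
The linearization at a ground state is the exact exchange kernel of response theory, which Kim and G\"orling \cite{KG} derived for periodic solids.
Closest to our result is the work of Hellgren and von Barth \cite{HB}. They found in computations for atoms that this kernel produces a response function with the wrong analytic structure, and traced this to the zeros of the Kohn--Sham response function.
On the mathematical side, Ben-Haj-Yedder, Canc\`es and Le Bris \cite{BCL} studied the static problem.
Recently, Lauritsen, Lewin and Oldenburg proved that the \emph{exact} time-dependent Kohn--Sham potential on the torus exists and is unique, in analytic spaces \cite{LLO1} and in Sobolev spaces \cite{LLO2}.
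We know of no rigorous theorem on existence or non-existence for \eqref{oep1}--\eqref{initial} with $N\ge2$.

We show that the exact exchange approximation, unlike the exact theory, is ill-posed.
Let $\cX^{j,m}$ and $\cX^\infty$ be the closures of the real functions in $C_c^\infty((0,1]\times\T^d)$ in $C^j([0,1];H^m)$ and in $C^\infty([0,1]\times\T^d)$, respectively.

\begin{thm}\label{thm_main}
Let $d\ge2$, $\la\ne0$ and $k_F\ge1$. There is an open dense set $\mathcal U\subset C^\infty(\T^d;\R)$ with the following property.
Let $U\in\mathcal U$ and $0<\e<\e_0(U)$. Let $\Phi_0$ be the ground state with Kohn--Sham potential $\e U$, and let $v_0$ be its external potential.\\
{\upshape (I)} Let $s,m\in\R$ and an integer $j\ge0$ satisfy
\begin{equation}\label{range}
s\le m,\qquad m+2j\le 2s-\frac d2-8 .
\end{equation}
Then the set of $u\in\cX^{j,m}$ for which \eqref{oep1}--\eqref{initial} with $v=v_0+u$ has an $H^s$ solution for some $T>0$ is meager.\\
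{\upshape (II)} Linearize \eqref{oep1}--\eqref{oep3} at the solution generated by $\Phi_0$ and $v_0$, with variation $u$ of the external potential and zero initial data.
Then the set of $u\in\cX^\infty$ for which the linearized problem has an $H^2$ solution for some $T>0$ is meager.
\end{thm}

\begin{rem}
(i) For any prescribed $j$ and $m-s\ge0$, condition \eqref{range} holds when $s$ is large. Hence no fixed loss of derivatives restores solvability. For the same potentials, the time-dependent Hartree--Fock equation is locally well-posed in $H^s$ by the contraction argument.\\
(ii) No smallness of $\la$ is assumed. The coefficient of the Hartree term plays no role, so the theorem also holds for doubly occupied orbitals.\\
(iii) The proof of (I) applies to every smooth admissible $\Phi_0$ whose exponent $\La(\Phi_0)$ in Definition~\ref{def_La} is positive. We make no claim for $d=1$, for systems in $\R^d$, or for the nonlinear problem with $u\in\cX^\infty$.
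\end{rem}

The obstruction disappears for analytic data. Let $\cA_r^a$ be the space with the norm $\sum_\xi\langle\xi\rangle^ae^{r|\xi|}|\ha f(\xi)|$.

\begin{thm}\label{thm_an}
Let $d,N\ge1$ and $\la\in\R$. Assume that $\Phi_0$ is admissible and real analytic and that $v\in C([0,1];\cA^0_r)$ for some $r>0$.
Then \eqref{oep1}--\eqref{initial} has a solution with $\Phi,V\in C([0,T];\cA^0_{r'})$ for some $T,r'>0$. Any two such solutions agree near $t=0$.
\end{thm}

The difficulty behind both theorems is that $V$ loses one derivative with respect to $\Phi$.
For a high frequency perturbation $Z$ of $\Phi_0$, the loss has the form $A\cdot\nabla Z+B\cdot\nabla\bar Z$.
The second term is non-resonant, and we remove it by a normal form in the spirit of Shatah \cite{Sh} and Kenig, Ponce and Vega \cite{KPV}.
The first term is resonant and acts on wave packets by a linear ODE along straight lines.
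On the constraint set, this ODE preserves an indefinite Hermitian form.
For the homogeneous gas its positive and negative modes are decoupled, but a weak periodic potential couples them through $\psi$.
We compute this coupling and find a direction in which it is resonant. The result is exponential growth, as in Krein's theory of parametric resonance (see \cite{YS}).
A wave of frequency $K$ then grows by any power of $K$ in time $O(K^{-1}\log K)$.

The idea that growth along rays obstructs solvability goes back to Mizohata \cite{Mi}.
For the torus, see Chihara \cite{Ch} and the non-existence results of Kondo and Okamoto \cite{KO1}, \cite{KO2}. Testing a solution against wave packets is also the method of Jeong and Oh \cite{JO}.
A range reaching about twice the regularity of the solution, as in \eqref{range}, appears in the work of M\'etivier \cite{Me} on non-hyperbolic first order systems.
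Our proof of Theorem~\ref{thm_an} follows the Cauchy--Kovalevskaya approach of \cite{LLO1}.

We close this section with some conventions. The measure on $\T^d$ has total mass one, $e_k:=e^{ik\cdot x}$ and $\ha f(k):=\int\bar e_kf\,dx$. The dot product is bilinear, and repeated spatial indices $a,b$ are summed.
We put $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$, and $P\lesssim Q$ means $P\le CQ$ with a constant $C$ which never depends on the large parameter $K$.

\section{notations and preliminary lemmas}

We first express $V$ in terms of $\Phi$. Put
\[
\rho_1:=\re(\bar\vp\cdot\psi),\quad J:=\im(\bar\vp\cdot\nabla\psi+\bar\psi\cdot\nabla\vp),\quad
\Xi:=\sum_{j,l}\bar\vp_j\vp_l\,\nabla w*(\bar\vp_l\vp_j).
\]
The vector field $\Xi$ is real. The following lemma leads to a time-local equation of the kind used in \cite{LHRC}.

\begin{lem}\label{lem_force}
Let $s>d/2+4$, and let $\Phi\in L^\infty(0,T;H^s)\cap C([0,T];L^2)$ solve \eqref{oep1} and \eqref{oep2} with real $v,V\in L^1(0,T;H^1)$. Then $\p_t\rho_1=-\dv J$ and
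\begin{equation}\label{force}
\begin{split}
\p_t\dv J={}&\Delta^2\rho_1-2\dv\big(\rho_1\nabla(v+\la w*\rho+V)\big)\\
&+\dv(\rho\nabla V+\la\Xi)-4\p_a\p_b\re(\p_a\bar\vp\cdot\p_b\psi).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
We have $\p_t\Phi\in L^1(0,T;H^1)$, which justifies the product rule below.
Put $S:=(V+\la X_\vp)\vp$. Since $\bar\vp\cdot S$ is real, $\p_t\rho_1=-\dv J$.
A solution of $i\p_tf=(-\Delta+W)f$ with real $W$ satisfies
\[
\p_t\im(\bar f\cdot\p_af)=\tfrac12\p_a\Delta|f|^2-2\p_b\re(\p_a\bar f\cdot\p_bf)-|f|^2\p_aW .
\]
We polarize this identity. The source in \eqref{oep2} adds
$\re(\bar\vp\cdot\nabla S-\bar S\cdot\nabla\vp)=\rho\nabla V+\la\Xi$ to $\p_tJ$. Taking the divergence gives \eqref{force}.
\end{proof}

By \eqref{oep3} and Lemma~\ref{lem_force}, every $H^s$ solution with $s>d/2+4$ satisfies
\begin{equation}\label{eqV}
\dv(\rho\nabla V)=4\p_a\p_b\re(\p_a\bar\vp\cdot\p_b\psi)-\la\dv\Xi .
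\end{equation}
Assume that $\rho>0$ and put $\theta:=\re(\p_a\bar\vp\cdot\p_a\psi)$. The identity
\[
\p_a\p_b(\p_af\,\p_bg)=\Delta(\nabla f\cdot\nabla g)+\Delta f\Delta g-\p_a\p_bf\,\p_a\p_bg
\]
shows that $V=4\theta/\rho+V^\sharp$, where
\begin{equation}\label{eqVs}
\begin{split}
\dv(\rho\nabla V^\sharp)=Q:={}&\dv(4\theta\rho^{-1}\nabla\rho-\la\Xi)\\
&+4\re(\Delta\bar\vp\cdot\Delta\psi-\p_a\p_b\bar\vp\cdot\p_a\p_b\psi)
\end{split}
\end{equation}
and $\int V^\sharp=-4\int\theta/\rho$. No third derivatives occur in $Q$, so $V^\sharp\in H^s$ by elliptic regularity.
With $\Theta:=(\vp,\psi-\vp)$, we can write \eqref{oep1} and \eqref{oep2} as
\begin{equation}\label{red}
\begin{split}
\p_t\Phi&=i\Delta\Phi-4i\theta\rho^{-1}\Theta-iv\Phi+\mathcal R(\Phi),\\
\mathcal R(\Phi)&:=-iV^\sharp\Theta-i\la(w*\rho)\Phi+i\la(0,X_\vp\vp).
\end{split}
\end{equation}

\begin{defn}\label{def_La}
Let $\Phi_0=(\vp,\psi)$ be smooth and admissible. For $Z=(Z_1,Z_2)\in\C^{2N}$ we put
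\[
A_aZ:=\rho^{-1}(\p_a\bar\psi\cdot Z_1+\p_a\bar\vp\cdot Z_2)\Theta,\qquad
B_aZ:=\rho^{-1}(\p_a\psi\cdot Z_1+\p_a\vp\cdot Z_2)\Theta .
\]
For $x\in\T^d$ and $\zeta\in\R^d$, let $Y(x,\zeta)$ be the value at $\tau=1$ of the solution of
$\p_\tau Y=\zeta\cdot A(x+\tau\zeta)Y$ with $Y|_{\tau=0}=I$. We define
\[
y(L):=\sup_{x\in\T^d,\ |\zeta|=L}\|Y(x,\zeta)\|,\qquad \La=\La(\Phi_0):=\lim_{L\to\infty}L^{-1}\log y(L).
\]
\end{defn}

Since $y$ is submultiplicative, the limit exists and $y(L)\ge e^{\La L}$.
The first order part of the linearization of $-4i\theta\rho^{-1}\Theta$ is $-2i(A\cdot\nabla Z+B\cdot\nabla\bar Z)$.
If a prime denotes the derivative along a line $x+\tau\om$, then $Y(x,\tau\om)$ is the fundamental matrix of
\begin{equation}\label{ray}
Z'=\rho^{-1}\mu\,\Theta,\qquad \mu:=\bar\psi'\cdot Z_1+\bar\vp'\cdot Z_2 .
\end{equation}
Applying one constant unitary matrix to both $\vp$ and $\psi$ preserves \eqref{oep1}--\eqref{oep3} and $\La$.

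Next, we introduce norms which measure $M$ derivatives up to the frequency $K$ and fewer beyond it. For $M\ge2$, $R\ge0$, $K\ge1$ and $a=0,1,2$, put
\[
\sigma_a(\xi):=\frac{\langle\xi\rangle^{M-a}}{\langle(|\xi|-K)_+\rangle^{R}},\qquad
\|f\|_{(a)}:=\|\sigma_a\ha f\|_{l^2},\qquad |f|_R:=\sum_\xi\langle\xi\rangle^R|\ha f(\xi)| .
\]

\begin{lem}\label{lem_wt}
For every $\delta>0$ we have
\begin{align}
&\|fg\|_{(a)}\lesssim\|f\|_{(a)}|g|_R+|f|_R\|g\|_{(a)},\qquad |fg|_R\lesssim|f|_R|g|_R, \label{wt1}\\
&\|fg\|_{(a)}\lesssim|f|_{M+R}\|g\|_{(a)}, \label{wt2}\\
&\|f\|_{(1)}\le\delta\|f\|_{(0)}+C_\delta\|f\|_{L^2}. \label{wt3}
\end{align}
Let $\eta>0$, and let $\Pi$ be the projection onto $|\xi|\le(1+\eta)K$. If $M-R\le s-1$, then
\begin{equation}\label{wt4}
\|(1-\Pi)f\|_{(0)}\lesssim K^{-1}\|f\|_{H^s},\qquad \|\nabla f\|_{(0)}\lesssim K\|f\|_{(0)}+\|f\|_{H^s}.
\end{equation}
\end{lem}

\begin{proof}
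The function $(|\xi|-K)_+$ is $1$-Lipschitz. Hence Peetre's inequality gives
\begin{equation}\label{peetre}
\sigma_a(\xi+\xi')\lesssim\sigma_a(\xi)\langle\xi'\rangle^{M+R},
\end{equation}
and $M+R$ can be replaced by $R$ if $|\xi'|\le|\xi|$. Now \eqref{wt1} and \eqref{wt2} follow from the Young inequality.
We get \eqref{wt3} from $\sigma_1\le\delta\sigma_0+\delta^{1-M}$, and \eqref{wt4} from $\sigma_0(\xi)\lesssim\langle\xi\rangle^{M-R}$ for $|\xi|>(1+\eta)K$.
\end{proof}

\section{the ground states}

This section constructs the ground states and computes their orbital shifts to first order in the potential. We fix $r>d/2+4$ and put
\[
\Omega_n(k):=|k+n|^2-|k|^2,\quad D_n(k):=\frac{1_F(k)-1_F(k+n)}{\Omega_n(k)},\quad
\Gamma(k):=\sum_{l\in F}\ha w(k-l)(k-l),
\]
where $D_n(k):=0$ if the numerator vanishes.

\begin{prop}\label{prop_gs}
{\upshape (i)} Let $U$ be smooth, real and small in $H^r$. Then there is exactly one real $V\in H^r$ with mean zero for which \eqref{static} satisfies \eqref{oep3}.
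The ground state $\Phi_0$ is smooth and admissible, $v_0$ is smooth, and \eqref{oep1}--\eqref{initial} with $v=v_0$ has a smooth solution whose $\rho$ and $V$ do not depend on $t$.\\
{\upshape (ii)} Let $U$ be smooth and real. After a constant unitary change of basis, with components indexed by $k\in F$, the ground state with Kohn--Sham potential $\e U$ satisfies
\[
\vp_k=e_k+\e\vp^1_k+O(\e^2),\qquad \psi_k=\e\psi_k^1+O(\e^2)\qquad\text{in }C^2(\T^d),
\]
where
\[
\vp_k^1=-\sum_{n\ne0}\ha U(n)D_n(k)e_{k+n},\qquad \psi_k^1=\sum_{n\ne0}\ha U(n)\beta_n(k)e_{k+n}
\]
and $\|\vp^1\|_{C^2}+\|\psi^1\|_{C^2}\lesssim\|U\|_{H^r}$. The real numbers $\beta_n(k)$ do not depend on $U$. They satisfy $\beta_{-n}(-k)=\beta_n(k)$ and
\begin{equation}\label{beta}
\beta_n(k)=-2\la|n|^{-6}\big(n\cdot\Gamma(k)+O(1)\big)\qquad\text{as }|n|\to\infty .
\end{equation}
\end{prop}

\begin{proof}
(i) Fix a contour which encloses $\{|k|^2:k\in F\}$ and no other eigenvalue of $-\Delta$. On it, $(H-z)^{-1}:H^r\to H^{r+2}$ depends smoothly on small $U\in H^r$, and so does $\gamma$.
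We take for $(\vp_k)_{k\in F}$ the symmetric orthonormalization of $(\gamma e_k)_{k\in F}$. With $W:=V+\la X_\vp$, formula \eqref{static} reads in this basis
\[
\psi_k=-\frac1{2\pi i}\oint(H-z)^{-1}W(H-z)^{-1}\vp_k\,dz .
\]
Thus $V\mapsto\re(\bar\vp\cdot\psi)$ is an affine map between the mean zero subspaces of $H^r$ and $H^{r+2}$ which depends smoothly on $U$.
At $U=0$, its linear part is the Fourier multiplier $\sum_{k\in F}D_n(k)$, which is positive and comparable to $|n|^{-2}$ for $n\ne0$.
Hence \eqref{oep3} has a unique solution $V$, and $(V,\Phi_0)\in H^r\times H^{r+2}$ depends smoothly on $U$.
At $U=0$ we have $\rho=N$ and
\[
X_\vp e_k=s_ke_k,\qquad s_k:=\sum_{l\in F}\ha w(k-l)\qquad(k\in\Z^d),
\]
so that $V=0$ and $\psi=0$. In particular, $\rho>0$ for small $U$.

In a basis of eigenfunctions, put
\[
\vp_j(t):=e^{-iE_jt}\vp_j,\qquad \psi_j(t):=e^{-iE_jt}\psi_j+\sum_la_{jl}(t)\vp_l(t),
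\]
where $a_{jl}(t):=i\int_0^t\int\bar\vp_l(t')W\vp_j(t')\,dx\,dt'$.
These functions solve \eqref{oep1} and \eqref{oep2} with $v=v_0$. They also satisfy \eqref{oep3}, because $(a_{jl})$ is anti-Hermitian.
By Lemma~\ref{lem_force}, $\Phi_0$ is admissible and \eqref{eqV} holds.
The eigenfunctions are smooth. If $V\in H^{r'}$ with $r'\ge r$, then $\psi\in H^{r'+2}$ by \eqref{static}, and $V\in H^{r'+1}$ by \eqref{eqV}. Therefore $V$, $\psi$ and $v_0$ are smooth.

(ii) The expansions and the bound follow from the smooth dependence. We mark the coefficients of $\e$ by the superscript $1$. The contour integral for $\gamma$ gives
\[
\gamma^1e_l=-\sum_{n\ne0}\ha U(n)D_n(l)e_{l+n}\qquad(l\in\Z^d).
\]
The Gram matrix of $(\gamma e_k)_{k\in F}$ is $I+O(\e^2)$, so $\vp_k^1=\gamma^1e_k$.
The function $\psi_k^1$ has no frequencies in $F$. For $k\in F$ and $k+n\notin F$, the first order part of \eqref{static} is
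\[
\Omega_n(k)\ha{\psi_k^1}(k+n)=\ha{V^1}(n)-\la\ha U(n)\Big\{\sum_{l\in\Z^d}\ha w(k-l)D_n(l)+(s_{k+n}-s_k)D_n(k)\Big\}.
\]
Since $s_{k+n}-s_k=-\sum_l\ha w(k-l)D_n(l)\Omega_n(l)$, the expression in braces equals $P_n(k)/\Omega_n(k)$, where
\[
P_n(k):=2\sum_{l\in\Z^d}\ha w(k-l)D_n(l)\,n\cdot(k-l).
\]
For $n\ne0$ and $k\in F$, we put $\beta_n(k):=0$ if $k+n\in F$, and otherwise
\[
\beta_n(k):=\frac{c_n}{\Omega_n(k)}-\la\frac{P_n(k)}{\Omega_n(k)^2},
\]
where $c_n\in\R$ is determined by $\sum_{k\in F}\beta_n(k)=0$.
From $F=-F$ we get $c_{-n}=c_n$ and $\beta_{-n}(-k)=\beta_n(k)$.
The choice $\ha{V^1}(n)=c_n\ha U(n)$ satisfies \eqref{oep3} to first order, and it is the only one by the invertibility in (i). This proves the formula for $\psi^1$.

Let $|n|$ be large. Then $D_n=|n|^{-2}(1+O(|n|^{-1}))$ on the disjoint sets $F$ and $F-n$, and $D_n=0$ elsewhere. For $k\in F$ and $l\in F-n$ we have $\ha w(k-l)=O(|n|^{-2})$. Hence
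\[
P_n(k)=2|n|^{-2}\big(n\cdot\Gamma(k)+O(1)\big).
\]
By antisymmetry, $\sum_{k\in F}\Gamma(k)=0$. Thus $c_n=O(|n|^{-4})$, and \eqref{beta} follows.
\end{proof}

\section{the resonant direction}

The goal of this section is the following proposition.

\begin{prop}\label{prop_La}
Let $d\ge2$, $\la\ne0$ and $k_F\ge1$. There is an open dense set $\mathcal U\subset C^\infty(\T^d;\R)$ such that, for $U\in\mathcal U$ and $0<\e<\e_0(U)$, the ground state with Kohn--Sham potential $\e U$ has $\La>0$.
\end{prop}

We need some information on the frequencies of \eqref{ray} for the homogeneous gas.
For $\om\in\R^d$, let $z_1(\om)\le\dots\le z_{N-1}(\om)$ be the eigenvalues of the compression of $\operatorname{diag}(k\cdot\om)_{k\in F}$ to $(1,\dots,1)^\perp$.
Since $F=-F$, we have $z_1=-z_{N-1}$.
Suppose that the numbers $k\cdot\om$ with $k\in F$ are distinct. Then the $z_j$ are the zeros of $\sum_{k\in F}(z-k\cdot\om)^{-1}$, and they strictly interlace these numbers.
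A real unit eigenvector $\alpha_j$ has the components $\alpha_{j,k}=C_j/(z_j-k\cdot\om)$, so that
\begin{equation}\label{gj}
g_j:=\frac1N\sum_{k\in F}(k\cdot\om)\alpha_{j,k}=-C_j\ne0 .
\end{equation}

\begin{lem}\label{lem_nr}
Let $d\ge2$, and let $S\subset\Z^d\setminus\{0\}$ be finite. For $\om$ in an open dense subset of $\R^d$, the numbers $k\cdot\om$ with $k\in F$ are distinct and
\begin{equation}\label{nr}
z_j-z_l\ne n\cdot\om,\qquad z_j\ne(k+n)\cdot\om
\end{equation}
for all $j,l$, all $k\in F$ and all $n\in S$.
\end{lem}

\begin{proof}
If $k+n\in F$, the second condition follows from the interlacing. The products
\[
\prod_j\big(z_j-(k+n)\cdot\om\big)\quad(k+n\notin F),\qquad\qquad \prod_{j,l}(z_j-z_l-n\cdot\om)
\]
are polynomials in $\om$, so it suffices to show that they do not vanish identically.
The first one is nonzero at $\om=k+n$, where $z_j\le k_F|\om|<|\om|^2$.

For the second one, write $n=cn_0$ with a primitive vector $n_0$ and an integer $c\ge1$.
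Choose $\om'\perp n_0$ so that $k\cdot\om'=k'\cdot\om'$ with $k,k'\in F$ holds only if $k-k'\in\Z n_0$.
Put $\om=\om'+\tau n_0/|n_0|^2$ and let $\tau\downarrow0$. Then $n\cdot\om=c\tau$.
Since $F$ is the set of lattice points in a ball, the numbers $k\cdot\om$ form clusters
$\{k_0\cdot\om+\tau i:0\le i<\ell\}$ with distinct limits.
The $z_j$ between two neighboring clusters converges to a point strictly between their limits.
The $z_j$ inside a cluster have the form $k_0\cdot\om+\tau(y+o(1))$, where $y\in(0,\ell-1)$ is a zero of
$f(y):=\sum_{i=0}^{\ell-1}(y-i)^{-1}$.
Hence, if the product vanished for all small $\tau$, then for some cluster $f$ would have two zeros $y$ and $y+c$ in $(0,\ell-1)$. This is impossible, because
\[
f(y+c)-f(y)=\sum_{i=-c}^{-1}\frac1{y-i}+\sum_{i=\ell-c}^{\ell-1}\frac1{i-y}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_La}]
Let $U_0$ be a real trigonometric polynomial and $S:=\{n\ne0:\ha U_0(n)\ne0\}$.
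We will find $q\in\Z^d$ such that, for every $\delta>0$, the conclusion holds for all $U$ in a neighborhood of
\[
U_1:=U_0+2\delta\cos(q\cdot x).
\]
The union of these neighborhoods is then the desired set $\mathcal U$.

(I) We choose $q$ and a direction $\om$.
Take $\om_0$ as in Lemma~\ref{lem_nr} and not parallel to any nonzero $\Gamma(k)$ with $k\in F$. Let $k_*\in F$ minimize $k\cdot\om_0$.
Then $\Gamma(k_*)\cdot\om_0<0$, so $\Gamma(k_*)\ne0$. Hence there is a unit vector $\om_1\perp\om_0$ with $\om_1\cdot\Gamma(k_*)\ne0$.
For large $L$, take $q\in\Z^d$ with $|q-L\om_1|\le\sqrt d$, and put $q_*:=k_*+q$. For $|\tau|\le1$,
\[
q_*\cdot(\om_0+\tau\om_1)-z_{N-1}(\om_0+\tau\om_1)=L\tau+O(1).
\]
The left hand side is continuous, so it vanishes at some $\tau=O(L^{-1})$. We put $\om:=\om_0+\tau\om_1$.
We fix $L$ so large that $q\notin S$, that $\om$ still has the properties in Lemma~\ref{lem_nr}, that $k_*$ minimizes $k\cdot\om$, and that $\beta_q(k_*)\ne0$. The last requirement can be met by \eqref{beta}.

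By construction,
\[
q\cdot\om=z_{N-1}-\min_{k\in F}k\cdot\om=\max_{k\in F}k\cdot\om-z_1>z_{N-1}-z_1 .
\]
Therefore \eqref{nr} holds for all $n\in S\cup\{\pm q\}$, with exactly two exceptions:
\begin{equation}\label{res}
z_{N-1}=(k_*+q)\cdot\om,\qquad z_1=(-k_*-q)\cdot\om .
\end{equation}

(II) We rewrite \eqref{ray} in the direction $\om$ for the ground state with Kohn--Sham potential $\e U$.
Put $p:=\vp-\psi$, $b:=Z_2$ and $c:=Z_1+Z_2$. Then \eqref{ray} becomes
\[
b'=-\rho^{-1}\mu\,p,\qquad c'=\rho^{-1}\mu\,\psi,\qquad \mu=\bar p'\cdot b+\bar\psi'\cdot c .
\]
By \eqref{oep3}, $\rho=|p|^2-|\psi|^2$. Hence $\bar p\cdot b+\bar\psi\cdot c$ is constant, and we consider the solutions for which it is zero.
Let $\nu_1,\dots,\nu_{N-1}$ be an orthonormal frame of $p^\perp$ over $\T^d$, and put $y_j:=\bar\nu_j\cdot b$. Then
\begin{equation}\label{yeq}
b=\sum_ly_l\nu_l-\frac{\bar\psi\cdot c}{|p|^2}\,p,\qquad
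y_j'=\sum_l(\bar\nu_j'\cdot\nu_l)y_l+\frac{\bar\nu_j\cdot p'}{|p|^2}\,\bar\psi\cdot c .
\end{equation}
We have $p=p^0+\e p^1+O(\e^2)$ with $p^0=(e_k)_{k\in F}$ and $p^1=\vp^1-\psi^1$.
The vectors $\nu_j^0:=(\alpha_{j,k}e_k)_{k\in F}$ form an orthonormal frame of $(p^0)^\perp$, and
\[
(\bar\nu_j^0)'\cdot\nu_l^0=-iz_j\delta_{jl},\qquad \bar\nu_j^0\cdot(p^0)'=iNg_j .
\]
We project this frame onto $p^\perp$ and orthonormalize it. This gives
\[
\nu_j=\nu_j^0-\e N^{-1}(\bar p^1\cdot\nu_j^0)p^0+O(\e^2)\qquad\text{in }C^1(\T^d).
\]
By \eqref{yeq} and Proposition~\ref{prop_gs}, the vector $W:=(y,c)$ therefore satisfies, up to errors $O(\e^2)|W|$,
\begin{equation}\label{ycs}
y_j'=-iz_jy_j+i\e g_j\bar\psi^1\cdot c+\e\sum_lh_{jl}y_l,\qquad
c_k'=-i\e\psi_k^1\sum_jg_jy_j .
\end{equation}
Here $h_{jl}=ig_j\,\bar p^1\cdot\nu_l^0+ig_l\,p^1\cdot\bar\nu_j^0$ contains only frequencies $n\ne0$ with $\ha U(n)\ne0$.
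We write this system as
\[
W'=\big(\mathsf A_0+\e\mathsf A_1[U](x)+O(\e^2)\big)W ,
\]
where $\mathsf A_1[U]$ is real linear in $U$ and $\|\mathsf A_1[U]\|_{L^\infty}\lesssim\|U\|_{H^r}$.

(III) We remove the non-resonant part of the trigonometric polynomial $\mathsf A_1[U_1]$.
The substitution $W=(I+\e\mathsf Q(x))\ti W$ adds $[\mathsf A_0,\mathsf Q]-\om\cdot\nabla\mathsf Q$ to the coefficient of $\e$.
Up to factors $\pm i$, this operation multiplies the Fourier modes occurring in \eqref{ycs} by $n\cdot\om+z_j-z_l$ or by $(k+n)\cdot\om-z_j$, where $n\in S\cup\{\pm q\}$.
By (I), a trigonometric polynomial $\mathsf Q$ removes all modes except those corresponding to \eqref{res}.
Let $(\ti y,\ti c)$ be the components of $\ti W$, and put
\[
y_+:=e^{iq_*\cdot x}\ti y_{N-1},\quad y_-:=e^{-iq_*\cdot x}\ti y_1,\quad c_\pm:=\ti c_{\pm k_*}.
\]
Up to errors bounded by $(C\e\|U-U_1\|_{H^r}+C_U\e^2)|\ti W|$, we obtain
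\[
c_\pm'=\e b_\pm y_\pm,\qquad y_\pm'=\e\bar b_\pm c_\pm,
\]
while the other components of $\ti W$ have constant modulus. The constants
\[
b_+=-i\delta g_{N-1}\beta_q(k_*),\qquad b_-=-i\delta g_1\beta_q(k_*)
\]
are nonzero by \eqref{gj}. Put $b_0:=\min|b_\pm|$.
Let $W^u\in\C^2$ have the components $2^{-1/2}(c_\pm+b_\pm y_\pm/|b_\pm|)$.
Let $W^s$ consist of $2^{-1/2}(c_\pm-b_\pm y_\pm/|b_\pm|)$ and the other components of $\ti W$. Then $I_0:=|W^u|^2-|W^s|^2$ satisfies
\[
I_0'\ge2\e b_0|W^u|^2-(C\e\|U-U_1\|_{H^r}+C_U\e^2)(|W^u|^2+|W^s|^2).
\]
We take first $\|U-U_1\|_{H^r}$ and then $\e$ small. Then $I_0'\ge\e b_0I_0$ whenever $I_0>0$.
Starting from $I_0>0$ and using $|\ti W|\sim|Z|$, we get $\La\ge\e b_0/(2|\om|)>0$.
\end{proof}

\section{the normal form reduction}

We now transfer the growth along lines to the Schr\"odinger system
\begin{equation}\label{eqZ}
\p_tZ=i\Delta Z-2iA\cdot\nabla Z-2iB\cdot\nabla\bar Z-iu\Phi_0+G,\qquad Z(0)=0 .
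\end{equation}
In this section, $\Phi_0$ is smooth and admissible with $\La>0$. We fix $0\le\chi\in C_c^\infty((0,1))$ with $\int\chi=1$.

\begin{prop}\label{prop_amp}
Let $M\ge2$, $R\ge0$ and $s\ge2$ satisfy $M-R\le s-1$. For large $K$ there are $\xi_K,n_K\in\Z^d$ with $|\xi_K|,|n_K|\le K$, and a time $t_K$ with $K^{-2}\le t_K\lesssim K^{-1}\log K$, such that
\begin{equation}\label{uK}
u_K:=2K^{2-M}\chi(K^2t)\cos\big((\xi_K-n_K)\cdot x-|\xi_K|^2t\big)
\end{equation}
has the following property. For every $C_0>0$ and all $K\ge K(C_0)$, there is no solution $Z\in C([0,t_K];L^2)$ of \eqref{eqZ} with $u=u_K$ which satisfies
\begin{equation}\label{hyp}
\|Z\|_{H^s}\le C_0,\qquad \|G\|_{(0)}\le C_0\big(1+\|Z\|_{(0)}+t\|\nabla Z\|_{(0)}\big)
\end{equation}
for almost every $t\in[0,t_K]$.
\end{prop}

The proof uses three lemmas. A potential enters \eqref{eqZ} only in the direction $\Phi_0$, and the first lemma shows that this direction already sees the maximal growth rate.

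\begin{lem}\label{lem_Y}
Let $\eta>0$. For all multi-indices $\alpha,\alpha'$,
\begin{equation}\label{Yup}
\|\p_x^\alpha\p_\zeta^{\alpha'}Y(x,\zeta)\|\lesssim e^{(\La+\eta)|\zeta|}.
\end{equation}
For every large $L$ there are $\zeta\in\R^d$ and $n\in\Z^d$ such that $|\zeta|\le L$, $|n|\lesssim e^{\eta L}$ and
\begin{equation}\label{Ylow}
\Big|\int e^{-in\cdot x}Y(x,\zeta)\Phi_0(x)\,dx\Big|\gtrsim e^{(\La-3\eta)L}.
\end{equation}
\end{lem}

\begin{proof}
By the definition of $\La$, $\|Y(x,\zeta)\|\lesssim e^{(\La+\eta/2)|\zeta|}$.
We differentiate the ODE for $Y$ and use the Duhamel formula. By induction, each derivative costs at most a factor $C\langle\zeta\rangle$. This gives \eqref{Yup}.

Let $|\om|=1$. Since $\Theta=\Phi_0-(0,\vp)$, we compare \eqref{ray} with
\begin{equation}\label{comp}
\ti Z_1'=0,\qquad \ti Z_2'=-\rho^{-1}\ti\mu\,\vp,\qquad \ti\mu:=\bar\psi'\cdot\ti Z_1+\bar\vp'\cdot\ti Z_2 .
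\end{equation}
This system conserves $\bar\psi\cdot\ti Z_1+\bar\vp\cdot\ti Z_2$. Thus, for data of unit length, $\bar\vp\cdot\ti Z_2$ is bounded and $(|\ti Z_2|^2)'\lesssim1+|\ti Z_2|$. Hence $|\ti Z(\tau)|\lesssim1+\tau$.
The solution $Z$ of \eqref{ray} with the same data satisfies
\[
Z(L)=\ti Z(L)+\int_0^LY\big(x+\tau\om,(L-\tau)\om\big)(\rho^{-1}\Phi_0)(x+\tau\om)\,\ti\mu(\tau)\,d\tau .
\]
Consequently,
\[
e^{\La L}\le y(L)\lesssim L^2\Big(1+\sup_{x,\ |\zeta|\le L}|Y(x,\zeta)\Phi_0(x)|\Big).
\]
For large $L$ we can therefore choose $|\zeta|\le L$ so that $f:=Y(\cdot,\zeta)\Phi_0$ has $\|f\|_{L^\infty}\ge e^{(\La-\eta)L}$.
By \eqref{Yup}, $|\ha f(k)|\lesssim\langle k\rangle^{-2d-2}e^{(\La+\eta)L}$. If $n$ maximizes $|\ha f|$, then
\[
e^{(\La-\eta)L}\le\sum_k|\ha f(k)|\lesssim|\ha f(n)|^{1/2}e^{(\La+\eta)L/2}.
\]
This is \eqref{Ylow}. It also implies $\langle n\rangle^{2d+2}\lesssim e^{4\eta L}$.
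\end{proof}

The second lemma removes the non-resonant derivative loss.

\begin{lem}\label{lem_NF}
Put $\cN f:=B\cdot\nabla(K_0^2-\Delta)^{-1}\bar f$, where $K_0$ is a large constant independent of $K$.
If $Z$ solves \eqref{eqZ}, then $\ti Z:=Z+\cN Z$ satisfies $\|\ti Z\|_{(0)}\sim\|Z\|_{(0)}$, $\|\ti Z\|_{H^s}\lesssim\|Z\|_{H^s}$ and
\begin{align}
&\p_t\ti Z=i\Delta\ti Z-2iA\cdot\nabla\ti Z-iu\Phi_0+\ti G,\qquad \ti Z(0)=0, \label{eqtZ}\\
&\|\ti G\|_{(0)}\lesssim\|Z\|_{(0)}+\|G\|_{(0)}+\|u\|_{(1)}. \label{tG}
\end{align}
\end{lem}

\begin{proof}
By \eqref{wt2}, $\|\cN f\|_{(0)}\lesssim\|f\|_{(1)}$ and $\|\cN f\|_{(0)}\le CK_0^{-1}\|f\|_{(0)}$. This proves the equivalence of the norms, and the $H^s$ bound is clear.
Put $f:=(\p_t-i\Delta)Z$, so that $\p_t\bar Z=-i\Delta\bar Z+\bar f$. Then
\[
(\p_t-i\Delta)\cN Z=2iB\cdot\nabla\bar Z-2iK_0^2\cN Z-i[\Delta,B]\cdot\nabla(K_0^2-\Delta)^{-1}\bar Z+\cN f .
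\]
The first term on the right cancels the third term of \eqref{eqZ}. Thus \eqref{eqtZ} holds with
\[
\ti G=G+2iA\cdot\nabla\cN Z-2iK_0^2\cN Z-i[\Delta,B]\cdot\nabla(K_0^2-\Delta)^{-1}\bar Z+\cN f .
\]
The three middle terms are bounded by $C\|Z\|_{(0)}$ in view of \eqref{wt2}. For the last one, \eqref{eqZ} gives $\|f\|_{(1)}\lesssim\|Z\|_{(0)}+\|G\|_{(0)}+\|u\|_{(1)}$.
\end{proof}

The third lemma is a Duhamel formula for the resonant part. Let $\Pi$ be as in Lemma~\ref{lem_wt}, and put $Y_t:=Y(x,2t\xi)$. We define $\cE(t)$ by
\[
\ha{\cE(t)f}(\xi):=1_{|\xi|\le(1+\eta)K}\;e^{-it|\xi|^2}\int e^{-i\xi\cdot x}\,Y_tf\,dx ,
\]
and $\cE_1(t)$ by the same formula with $Y_t$ replaced by $i\Delta Y_t+2i\p_a(Y_tA_a)$.

\begin{lem}\label{lem_Du}
Put $\kappa:=2(1+\eta)(\La+\eta)K$. For $t\ge0$,
\begin{equation}\label{Ebd}
\|\cE(t)f\|_{(0)}+\|\cE_1(t)f\|_{(0)}\lesssim e^{\kappa t}\|f\|_{(0)} .
\end{equation}
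A solution of \eqref{eqtZ} satisfies
\begin{equation}\label{Du}
\Pi\ti Z(t)=\int_0^t\big\{\cE(t-t')(-iu\Phi_0+\ti G)(t')+\cE_1(t-t')\ti Z(t')\big\}\,dt' .
\end{equation}
\end{lem}

\begin{proof}
Let $|\xi|\le(1+\eta)K$. By \eqref{Yup}, the $n$-th Fourier coefficient in $x$ of either symbol is $O(\langle n\rangle^{-M-R-d-1}e^{\kappa t})$, uniformly in $\xi$.
Hence \eqref{peetre} and the Young inequality give \eqref{Ebd}.

The relation $Y_{t+t'}(x)=Y_t(x+2t'\xi)Y_{t'}(x)$ implies $\p_tY_t=2\xi\cdot\nabla Y_t+2Y_t\,\xi\cdot A$. We differentiate
\[
e^{-i(t-t')|\xi|^2}\int e^{-i\xi\cdot x}\,Y_{t-t'}\ti Z(t')\,dx
\]
in $t'$, insert \eqref{eqtZ} and integrate by parts in $x$. The terms with a factor $|\xi|^2$ or $\xi$ cancel, and the rest is the Fourier coefficient of the integrand in \eqref{Du}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_amp}]
Put $L:=(2M/\La)\log K$, and fix $\eta\in(0,1)$ with $\eta(\La+3)\le\La/(8M)$. Then
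\begin{equation}\label{par}
e^{\La L}=K^{2M},\qquad e^{\eta(\La+3)L}\le K^{1/4}.
\end{equation}
Let $\zeta$ and $n=n_K$ be given by Lemma~\ref{lem_Y}. Then $|n|\lesssim K^{1/4}$, and \eqref{Ylow} forces $|\zeta|\ge1$ for large $K$.
We choose $\xi=\xi_K\in\Z^d$ with $|\xi|\le K$ and $\big|\xi-K\zeta/|\zeta|\big|\le2\sqrt d$, and put $t_K:=|\zeta|/(2K)$. By \eqref{par},
\begin{equation}\label{grow}
e^{\kappa t_K}\le e^{(1+\eta)(\La+\eta)L}\le K^{2M+1/4}.
\end{equation}

Suppose that $Z$ solves \eqref{eqZ} and satisfies \eqref{hyp}. Put $\mathfrak n(t):=1+\|\ti Z(t)\|_{(0)}$, which is bounded for fixed $K$ by \eqref{wt4}.
From \eqref{uK} we have $\int\|u_K\|_{(a)}\,dt\lesssim K^{-a}$. By \eqref{wt4}, \eqref{hyp} and \eqref{tG},
\[
\|\ti G(t)\|_{(0)}\lesssim(\log K)\,\mathfrak n(t)+\|u_K(t)\|_{(1)} .
\]
Hence \eqref{wt4} and Lemma~\ref{lem_Du} give
\[
\mathfrak n(t)\lesssim e^{\kappa t}+\log K\int_0^te^{\kappa(t-t')}\mathfrak n(t')\,dt' .
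\]
Since $t_K\log K\to0$, we get $\mathfrak n(t)\lesssim e^{\kappa t}$ on $[0,t_K]$. We insert this into \eqref{Du} and use \eqref{grow} to obtain
\begin{equation}\label{err}
\Big\|\Pi\ti Z(t_K)+i\int_0^{t_K}\cE(t_K-t)(u_K\Phi_0)\,dt\Big\|_{(0)}\lesssim K^{2M-3/4}(\log K)^2 .
\end{equation}

The Fourier coefficient at $\xi$ of the integral in \eqref{err} equals
\[
K^{-M}e^{-it_K|\xi|^2}\int_0^{K^{-2}}K^2\chi(K^2t)\big\{\ha f_t(n)+e^{2it|\xi|^2}\ha f_t(2\xi-n)\big\}\,dt,
\]
where $f_t:=Y(\cdot,2(t_K-t)\xi)\Phi_0$.
For $0\le t\le K^{-2}$, the point $2(t_K-t)\xi$ lies in the ball of radius $L$ and within $O(K^{-1}\log K)$ of $\zeta$. Moreover, $|2\xi-n|\ge K$. Thus \eqref{Yup} and \eqref{par} give
\[
\Big|\ha f_t(n)-\int e^{-in\cdot x}Y(x,\zeta)\Phi_0\,dx\Big|+|\ha f_t(2\xi-n)|\lesssim K^{2M-3/4}\log K .
\]
We combine this with \eqref{Ylow}, \eqref{err} and $\sigma_0(\xi)\sim K^M$. For large $K$, it follows that
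\[
K^M\|\ti Z(t_K)\|_{L^2}\ge cK^{2M-1/4}-CK^{2M-3/4}(\log K)^2\ge\frac c2K^{2M-1/4}.
\]
This contradicts $\|\ti Z(t_K)\|_{L^2}\lesssim1$.
\end{proof}

\section{main estimates}

It remains to check that solutions of the TDOEP satisfy \eqref{hyp}.
Let $\Phi_0$ and $v_0$ be as in Theorem~\ref{thm_main}, with $\mathcal U$ given by Proposition~\ref{prop_La}.
For $j\ge0$ and $m\ge0$ we put $M:=m+2j+3$. Then \eqref{uK} gives
\begin{equation}\label{small}
\|u_K\|_{C^j([0,1];H^m)}\lesssim K^{-1}.
\end{equation}

\begin{prop}\label{prop_est}
Let $C_1>0$, and let $K$ be large.\\
{\upshape (i)} Assume \eqref{range} and put $R:=s-d/2-4$. Let $\Phi$ be an $H^s$ solution of \eqref{oep1}--\eqref{initial} on $[0,t_K]$ with $v=v_0+u_K$, $\|\Phi\|_{H^s}\le C_1$ and $\rho\ge1/C_1$. Then $Z:=\Phi-\Phi_0$ satisfies \eqref{eqZ} and \eqref{hyp}, with $u=u_K$ and with $C_0$ independent of $K$.\\
{\upshape (ii)} Put $s:=2$ and $R:=M-1$. The same conclusion holds for an $H^2$ solution $Z$ of the linearized problem with $u=u_K$ and $\|Z\|_{H^2}\le C_1$.
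\end{prop}

Note that $R\ge0$ and $M-R\le s-1$ in both cases.

\begin{proof}
(i) The functions $\Phi$, $\rho^{-1}$ and $V^\sharp$ are bounded in $H^s$. By \eqref{red} and \eqref{small}, $\p_t\Phi$ is bounded in $H^{s-2}$. Since $s-2>R+1+d/2$, we have
\begin{equation}\label{low}
|\Phi|_{R+2}+|\rho^{-1}|_{R+2}+|V^\sharp|_{R+2}\lesssim1,\qquad |Z|_{R+1}\lesssim t .
\end{equation}
We mark the values at $t=0$ by the subscript $0$. By \eqref{red}, equation \eqref{eqZ} holds with
\begin{equation}\label{G}
\begin{split}
G={}&i\Delta\Phi_0-4i\theta_0\rho_0^{-1}\Theta_0-iv_0\Phi+\mathcal R(\Phi)-iu_KZ\\
&-4i\theta(\rho^{-1}\Theta-\rho_0^{-1}\Theta_0)-4i\re(\p_a\bar Z_1\cdot\p_aZ_2)\rho_0^{-1}\Theta_0 .
\end{split}
\end{equation}
Put $\mathfrak m:=1+\|Z\|_{(0)}$. Since $\sigma_0\le\langle\xi\rangle^M$, a fixed smooth function is bounded in $\|\cdot\|_{(0)}$. Hence $\|\Phi\|_{(0)}+\|\rho\|_{(0)}\lesssim\mathfrak m$ by \eqref{wt1}.
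For $f:=1-\rho/\rho_0$ we have $|f|_R\lesssim t$, and \eqref{wt1} gives $\|f^n\|_{(0)}\le C^nt^{n-1}\mathfrak m$ for $n\ge1$.
Since $t_K\to0$, the series $\rho^{-1}=\rho_0^{-1}\sum_{n\ge0}f^n$ shows that
\[
\|\rho^{-1}\|_{(0)}\lesssim\mathfrak m,\qquad |\rho^{-1}-\rho_0^{-1}|_R\lesssim t .
\]

Next, we estimate $V^\sharp$. By \eqref{eqVs}, \eqref{wt1} and \eqref{low}, $\|Q\|_{(2)}\lesssim\mathfrak m$ and $|Q|_R\lesssim1$.
From $\Delta V^\sharp=\rho^{-1}(Q-\nabla\rho\cdot\nabla V^\sharp)$ we get
\begin{equation}\label{Vest}
\|V^\sharp\|_{(0)}\lesssim\|V^\sharp\|_{L^2}+\|\Delta V^\sharp\|_{(2)}\lesssim\mathfrak m+\|V^\sharp\|_{(1)} .
\end{equation}
The left hand side is finite by \eqref{wt4}, so \eqref{wt3} gives $\|V^\sharp\|_{(0)}\lesssim\mathfrak m$.
Therefore the first four terms of \eqref{G} are $O(\mathfrak m)$ in $\|\cdot\|_{(0)}$.

Since $M\ge R+2$ and $u_K$ vanishes for $t\ge K^{-2}$,
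\[
\|u_KZ\|_{(0)}\lesssim|u_K|_R\|Z\|_{(0)}+\|u_K\|_{(0)}|Z|_R\lesssim\mathfrak m .
\]
Finally, we have $|\theta|_R\lesssim1$ and $\|\theta\|_{(0)}\lesssim1+\|\nabla Z\|_{(0)}$. The function $\rho^{-1}\Theta-\rho_0^{-1}\Theta_0$ is $O(t)$ in $|\cdot|_R$ and $O(\mathfrak m)$ in $\|\cdot\|_{(0)}$.
By \eqref{wt1} and \eqref{low}, the second line of \eqref{G} is bounded by $C(\mathfrak m+t\|\nabla Z\|_{(0)})$. This proves \eqref{hyp}.

(ii) Let $\Phi(t)$ be the smooth solution in Proposition~\ref{prop_gs}. Since all coefficients are smooth, the linearized forms of Lemma~\ref{lem_force}, \eqref{eqVs} and \eqref{red} hold in the sense of distributions. Thus
\[
\p_tZ=i\Delta Z-2iA(t)\cdot\nabla Z-2iB(t)\cdot\nabla\bar Z-iu_K\Phi(t)-i\dot V^\sharp\Theta(t)+G_0 .
\]
Here $A(t)$ and $B(t)$ are formed from $\Phi(t)$, and $G_0$ is obtained from $Z$ and $\bar Z$ by multiplication with smooth functions and convolution with $w$.
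The variation $\dot V^\sharp$ solves $\dv(\rho\nabla\dot V^\sharp)=\dot Q-\dv(\dot\rho\nabla V^\sharp)$, whose right hand side contains at most two derivatives of $Z$.
Hence $\|\dot V^\sharp\|_{H^2}\lesssim1$. Arguing as in \eqref{Vest}, with \eqref{wt2} in place of \eqref{wt1}, we get $\|\dot V^\sharp\|_{(0)}\lesssim1+\|Z\|_{(0)}$.
The differences $A(t)-A$, $B(t)-B$ and $\Phi(t)-\Phi_0$ are $O(t)$ in $|\cdot|_{M+R}$, and $t\|u_K\|_{(0)}\lesssim1$. Now \eqref{hyp} follows from \eqref{wt2}.
\end{proof}

\section{proofs of Theorems~\ref{thm_main} and \ref{thm_an}}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Proposition~\ref{prop_La}, we have $\La(\Phi_0)>0$.

(I) For an integer $n\ge1$, let $\mathcal S_n$ be the set of $u\in\cX^{j,m}$ for which there is an $H^s$ solution on $[0,1/n]$ with $\|\Phi\|_{H^s}\le n$ and $\rho\ge1/n$.
An $H^s$ solution is continuous in $(t,x)$ and has $\rho(0)>0$. Hence the set in the theorem is $\bigcup_n\mathcal S_n$.

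Each $\mathcal S_n$ is closed. Indeed, let $u_i\in\mathcal S_n$ converge to $u$. By \eqref{red}, the corresponding solutions are uniformly Lipschitz in $t$ with values in $H^{s-2}$.
A subsequence therefore converges in $C([0,1/n];H^{s-1})$, and the potentials $V$ converge in $C([0,1/n];H^{s-2})$ by \eqref{eqV}. The limit is a solution for $u$ with the same bounds.

Suppose that $\mathcal S_n$ has an interior point. By density, it has an interior point $u_*$ which vanishes near $t=0$.
By \eqref{small}, $u_*+u_K\in\mathcal S_n$ for large $K$, and $u_*=0$ on $[0,t_K]$.
Proposition~\ref{prop_est} (i) then yields a solution of \eqref{eqZ} satisfying \eqref{hyp}, which contradicts Proposition~\ref{prop_amp}. Thus $\bigcup_n\mathcal S_n$ is meager.

(II) Let $\mathcal S_n$ now be the set of $u\in\cX^\infty$ for which the linearized problem has a solution on $[0,1/n]$ with $\|Z\|_{H^2}\le n$.
By the linearized form of \eqref{eqV}, the variation of $V$ is bounded in $L^\infty(0,1/n;H^1)$. Hence $\mathcal S_n$ is closed by weak compactness and the Arzel\`a--Ascoli theorem.
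Suppose that it has an interior point $u_*$, which we may take to vanish near $t=0$. Then there are $j$ and $m$ such that $\mathcal S_n$ contains every $u\in\cX^\infty$ close to $u_*$ in $C^j([0,1];H^m)$.
With these $j$ and $m$, we reach a contradiction from \eqref{small}, Proposition~\ref{prop_est} (ii) and Proposition~\ref{prop_amp}.
\end{proof}

For Theorem~\ref{thm_an} we use the following theorem of Nishida \cite{Ni}.

\begin{prop}\label{prop_Ni}
Let $(B_r)_{0<r<r_0}$ be Banach spaces with $B_r\subset B_{r'}$ and $\|\cdot\|_{r'}\le\|\cdot\|_r$ for $r'<r$.
Assume that, for all $r'<r$, the map $\mathcal F:[0,T_0]\times\{\|f\|_r<\delta\}\to B_{r'}$ is continuous and
\[
\|\mathcal F(t,f)-\mathcal F(t,g)\|_{r'}\le\frac{C\|f-g\|_r}{r-r'},\qquad \|\mathcal F(t,0)\|_{r}\le\frac C{r_0-r}.
\]
Then, for some $a>0$, the problem $\p_tf=\mathcal F(t,f)$, $f(0)=0$ has a unique solution which, for every $r<r_0$, is $C^1$ on $0\le t<a(r_0-r)$ with values in $\{\|f\|_r<\delta\}$.
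\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm_an}]
Put $\rho^\tau:=1-\tau+\tau\rho(0)$ for $0\le\tau\le1$. We take $r_0>0$ so small that $\Phi_0$, $\rho^\tau$ and $1/\rho^\tau$ are bounded in $\cA^2_{r_0}$ and $v\in C([0,1];\cA^2_{r_0})$.
All estimates below are uniform in $0\le r\le r_0$, and we use that $\cA_r^a$ is an algebra for $a\ge0$.

If $f$ has mean zero and $\dv(\rho^\tau\nabla f)=g$, then $\|f\|_{L^2}\lesssim\|g\|_{L^2}$ and
\[
\|f\|_{\cA^2_r}\lesssim\|g\|_{\cA^0_r}+\|f\|_{\cA^1_r}\le\|g\|_{\cA^0_r}+\delta\|f\|_{\cA^2_r}+C_\delta\|f\|_{L^2}
\]
for every $\delta>0$. By the method of continuity, $\dv(\rho(0)\nabla\,\cdot\,)$ is an isomorphism between the mean zero subspaces of $\cA^2_r$ and $\cA^0_r$.
By Neumann series, $\rho^{-1}$ and the inverse of $\dv(\rho\nabla\,\cdot\,)$ are Lipschitz functions of $\Phi$ on a small ball about $\Phi_0$ in $\cA^2_r$.
In view of \eqref{eqVs}, the right hand side of \eqref{red} without the term $i\Delta\Phi$ is thus a bounded Lipschitz map from this ball to $\cA^1_r$.
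We have $\|f\|_{\cA^2_{r'}}\lesssim(r-r')^{-1}\|f\|_{\cA^1_r}$, and $e^{it\Delta}$ is a strongly continuous group of isometries on these spaces.
Therefore Proposition~\ref{prop_Ni} applies to $f:=e^{-it\Delta}\Phi-\Phi_0$. It gives a locally unique analytic solution of \eqref{oep1}, \eqref{oep2}, \eqref{initial} and \eqref{eqV}.
Since every solution of the TDOEP satisfies \eqref{eqV}, this proves the uniqueness.

We finally check \eqref{oep3}. By Lemma~\ref{lem_force} and \eqref{eqV},
\[
\p_t^2\rho_1+\Delta^2\rho_1=2\dv\big(\rho_1\nabla(v+\la w*\rho+V)\big).
\]
Since $\Phi_0$ is admissible, $\rho_1=\p_t\rho_1=0$ at $t=0$. The Gronwall inequality for $\|\p_t\rho_1\|_{L^2}^2+\|\Delta\rho_1\|_{L^2}^2+\|\rho_1\|_{L^2}^2$ gives $\rho_1=0$.
\end{proof}

\end{document}
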